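\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{result}{Result}

\title{Instanton representation of Plebanski gravity: Continuum states of the full theory for nonzero cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we solve the Gauss, diffeomorphism and Hamiltonian constraints of quantum general relativity for $\Lambda\neq0$, in the continuum and with all nine components of the Ashtekar connection retained. The constraints are regularized by point splitting. Each state is the Kodama state times a formal series in inverse powers of the connection, which we construct to all orders. For $\Lambda>0$ we determine which states obey the Lorentzian reality conditions. Among these we find a family labelled by two free functions of position, read off from the CDJ matrix, and we build a Hilbert space from it. On diagonal connections, where the known general solutions required a lattice, we obtain continuum solutions in closed form. Finally, we show that the Kodama state carries an unbounded amplitude which is not a function of time, and we give a companion solution which is a pure phase and is invariant under large gauge transformations.
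\end{abstract}

\section{Introduction}

The Kodama state $\bpsi_{Kod}$ \cite{KOD} solves all the quantum constraints of general relativity in the Ashtekar variables \cite{ASH} when $\Lambda\neq0$. Two questions have accompanied it from the start. The first is whether it belongs to a family of solutions large enough to carry the two local degrees of freedom of gravity. The second is whether it is normalizable. Negative answers to the second were given by analogy with Yang--Mills theory \cite{WITTEN}, in linearized Lorentzian gravity \cite{FS}, and for a formal inner product on triads \cite{PG}. More recently an inner product has been derived from the reality conditions \cite{AHF}, perturbative normalizability has been argued for super-Planckian $\Lambda$ \cite{ABKP}, and a contour definition of the state has been proposed \cite{AB}. These works leave the first question aside.

Ita \cite{ITA} approached both questions in the instanton representation of Plebanski gravity. He found hypergeometric states labelled by two functions built from the eigenvalues of the CDJ matrix, and proposed that $\bpsi_{Kod}$ depends on a time variable alone and so needs no normalization. For $\Lambda\neq0$ his construction has four restrictions. The connection is diagonal. The Gauss law is not imposed on the states. Apart from $\bpsi_{Kod}$, the states solve the Hamiltonian constraint only on a lattice. The reality conditions are not implemented.

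In the metric variables, the closest results concern the limit of large volume. Parry, Salopek and Stewart \cite{PSS} solved the classical Hamilton--Jacobi equation in a gradient expansion, and we will use their idea of deriving integrability from the constraint algebra. Freidel \cite{FREIDEL} and Chakraborty et al.\ \cite{CCGPR} showed that quantum states tend to a universal factor times a functional $Z$ of the conformal 3-geometry. Araujo-Regado, Khan and Wall \cite{AKW} gave a formal deformation which continues $Z$ to finite volume, given a normal ordering for which the constraints close. The remaining difficulty is that the Hamiltonian constraint takes several functional derivatives at one point, and for a general $Z$ these are not defined.

In the present paper we remove the four restrictions of \cite{ITA}. We do so by finding a class of functionals $Z$ for which every order of the expansion is finite and every constraint can be verified, and which is still large enough to contain both local degrees of freedom. The main device is to encode an arbitrary transverse traceless tensor in a \emph{local} conformal invariant, using curvature scalars as coordinates in the manner of Bergmann and Komar \cite{BK}. To our knowledge this gives the first family of solutions to all the constraints of the untruncated connection representation which has two free functions and a real, nondegenerate classical limit. The solutions of the full theory are formal series, and we make no claim about their convergence. In the diagonal sector of \cite{ITA} no series is needed.

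The paper is arranged in the following way. Section 2 sets up the constraints, the expansion and the regularization. Section 3 constructs and classifies the solutions, and section 4 determines which of them are real. Section 5 introduces the two free functions, and section 6 the Hilbert space. Section 7 solves the diagonal sector in closed form. Section 8 returns to the Kodama state, and section 9 concludes. The outcome of each derivation is recorded at its end as a numbered result.

\section{Constraints in the instanton representation}

Let 3-space $\Sigma$ be closed and oriented. The phase space variables are the connection $A^a_i$ and the densitized triad $E^i_a$, with $\{A^a_i(x),E^j_b(y)\}=\delta^a_b\delta^j_i\delta^{(3)}(x,y)$. We absorb Newton's constant into $\hbar$ and put $\ell=\Lambda/3\neq0$. A dot denotes contraction over both indices, and integrals are over $\Sigma$. With
\[
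(\cof A)^i_a=\tfrac12\epsilon^{ijk}\epsilon_{abc}A^b_jA^c_k,\qquad(\curl A)^i_a=\epsilon^{ijk}\partial_jA^a_k,
\]
the Chern--Simons functional and the magnetic field are
\begin{equation}
I_{CS}[A]=\int\bigl(\tfrac12A\cdot\curl A+\det A\bigr),\qquad B=\frac{\delta I_{CS}}{\delta A}=\cof A+\curl A .
\end{equation}
The Gauss, diffeomorphism and Hamiltonian constraints are
\begin{equation}\label{CON}
G_a=D_iE^i_a,\qquad V_i=\epsilon_{ijk}E^j_aB^k_a,\qquad H=\epsilon_{ijk}\epsilon^{abc}E^i_aE^j_b\,(B^k_c+\ell E^k_c).
\end{equation}
The first two vanish if and only if $\int E\cdot\delta A=0$ for all gauge variations $\delta A=D\lambda$ and all diffeomorphisms $\delta A=\mathcal{L}_\xi A$. Writing $H[N]=\int NH$, we have the standard bracket \cite{ASH}
\begin{equation}\label{ALG}
\{H[N],H[M]\}=4\int(M\partial_iN-N\partial_iM)\,E^i_aE^j_aV_j .
\end{equation}
The cosmological term drops out of (\ref{ALG}) because $\epsilon^{ijk}(\cof E)^a_j(\cof E)^a_k=0$.

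The CDJ matrix \cite{CDJ} is defined by $E^i_a=\Psi_{ab}B^i_b$. The Kodama state $\bpsi_{Kod}=e^{-I_{CS}/\hbar\ell}$ corresponds to $\Psi_{ab}=-\delta_{ab}/\ell$, so we write
\begin{equation}\label{CHI}
\Psi_{ab}=-\ell^{-1}\delta_{ab}+\chi_{ab},\qquad E=-\ell^{-1}B+P,\qquad P^i_a=\chi_{ab}B^i_b .
\end{equation}
We also rescale $H$ to a gauge invariant density of weight one, $h=\rho H$, where $\rho=\ell/(2\sqrt{\det B})$. Substitution of (\ref{CHI}) gives
\begin{equation}\label{SMALLH}
h=\sqrt{\det B}\,\Bigl[\tr\chi-\ell\bigl((\tr\chi)^2-\tr\chi^2\bigr)+3\ell^2\det\chi\Bigr].
\end{equation}

\subsection{Expansion in inverse powers of the connection}

Put $A=ie$, where $e^a_i$ is a real coframe with $\det e>0$. Let $q_{ij}=e^a_ie^a_j$ be its metric and $\Gamma(e)$ its spin connection. The coframe ranges over an open set $\mathcal{U}$, in the $C^\infty$ topology, which is stable under $e\to te$ for constant $t>0$. A functional on $\mathcal{U}$ is \emph{local} if it is the integral of a smooth complex function of $x$, of $e(x)$ and of finitely many derivatives of $e$ at $x$.

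A quantity has \emph{degree} $d$ if it is multiplied by $t^d$ under $e\to te$. A \emph{series} is a formal sum of terms of decreasing integer degree, and $O_d$ denotes a series whose terms have degree at most $d$. For example
\begin{equation}\label{LEAD}
\sqrt{\det B}=\det A+O_2,\qquad\frac{\cof B}{\sqrt{\det B}}=A+O_0 ,
\end{equation}
where the first equation fixes the branch of the root. Equations between series are meant degree by degree. A functional is evaluated at a shifted argument $A+O_0$, which may be complex, by Taylor expansion. Such shifts can be composed and inverted order by order, and they obey the chain rule.

In an expanding universe with $\Lambda>0$ the connection grows like the scale factor. The expansion is then one about late times, and it does not assume small anisotropy or inhomogeneity.

\subsection{Regularization of the constraints}

On wavefunctionals of $A$ we have $\hat E=\hbar\,\delta/\delta A$. To define a product of operators we place its factors at pairwise distinct points, act on the state, and then take the coincidence limit. In terms of a regulating function $f_\epsilon(x,y)$, this means that $f_\epsilon$ vanishes near $x=y$. It is a concrete form of DeWitt's rule $\delta^{(3)}(0)=0$ \cite{DEWITT}. It is also a choice: \cite{ITA} identifies $f_\epsilon(x,x)$ with an inverse cell volume, and other regulators give other equations \cite{TW,HMS}.

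Let $S$ be a local functional or a series of local functionals. For a function $F$ on phase space write $F_S=F(A,\delta S/\delta A)$. Both $\delta S/\delta A(x)$ and $B(x)$ depend only on the connection near $x$, so $\hat E(y)$ commutes with them for $y\neq x$. Each split factor $\hat E$ acting on $e^{S/\hbar}$ is therefore replaced by $\delta S/\delta A$. The product is continuous in its points, so the coincidence limit exists. For each constraint $F$ in (\ref{CON}) we obtain
\begin{equation}\label{ACT}
\hat F\,e^{S/\hbar}=F_S\,e^{S/\hbar}.
\end{equation}
The limit does not depend on the operator ordering or on how the points are brought together.

We will need one identity. For a smeared function $F$, let $\delta_F$ be the derivative on functionals of $A$ along $\delta A=(\delta F/\delta E)_S$. In the difference $\delta_{F'}F_S-\delta_FF'_S$ the terms containing $\delta^2S/\delta A\,\delta A$ cancel by symmetry, which leaves
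\begin{equation}\label{KEY}
\delta_{F'}F_S-\delta_FF'_S=\{F,F'\}_S .
\end{equation}
As a first application, replace $S$ by $S+\hbar tu$ in (\ref{ACT}), with $u$ local, and differentiate at $t=0$. This gives $\hat F(ue^{S/\hbar})=(uF_S+\hbar\,\delta_Fu)e^{S/\hbar}$, and hence
\[
[\hat F',\hat F]\,e^{S/\hbar}=\hbar\,\{F,F'\}_S\,e^{S/\hbar}.
\]
So the regularized constraint algebra has no anomaly on these states.

\section{Construction of the solutions for $\Lambda\neq0$}

We look for states of the form
\begin{equation}\label{ANSATZ}
\bpsi_W=e^{S/\hbar},\qquad S=-\ell^{-1}I_{CS}[A]+W+\sum_{n\geq1}S_n ,
\end{equation}
where $W$ is local of degree zero and $S_n$ is local of degree $-n$. Call $W$ \emph{admissible} if it is invariant under infinitesimal diffeomorphisms, local rotations of $e$, and local rescalings $\delta e=\omega(x)e$. We take $W$ to be admissible and set $S_0=W$. In this section $h$ is evaluated at $E=\delta S/\delta A$, except inside Poisson brackets.

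We have $P=\sum_{n\geq0}\delta S_n/\delta A$, whose $n$th term has degree $-n-1$. By (\ref{LEAD}), the part of (\ref{SMALLH}) linear in $P$ is $(A+O_0)\cdot P$. Each further factor of $\chi$ lowers the degree by at least three. The part of $h$ of degree $-n$ is therefore
\begin{equation}\label{HN}
h_n(x)=A(x)\cdot\frac{\delta S_n}{\delta A(x)}+r_n(x),
\end{equation}
where $r_0=0$ and $r_n$ is a local expression determined by $S_0,\dots,S_{n-1}$. Invariance of $W$ under local rescalings gives $h_0=0$.

To begin with we impose only the single equation $h[1]=\int h=0$. Euler's relation gives $\int A\cdot\delta S_n/\delta A=-nS_n$, so this equation is equivalent to the recursion
\begin{equation}\label{REC}
S_n=\frac1n\int r_n,\qquad n\geq1 .
\end{equation}
Every $S_n$ is thereby determined, and is local.\footnote{For example, the term of degree zero in $\cof B/\sqrt{\det B}$ is $-\Gamma(e)$, so $S_1=-\int\Gamma(e)\cdot\delta W/\delta A$.} It remains to show that all seven constraints then hold at every point.

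\subsection{Verification of the kinematic constraints}

From (\ref{SMALLH}) and (\ref{LEAD}), the derivative $\delta_{h[N]}$ acts along $\delta A=N(A+O_0)$. Put $\mathcal{D}=\delta_{h[1]}$. If a series $u$ has leading term $u_m$ of degree $-m$, then Euler's relation gives
\begin{equation}\label{EULER}
\mathcal{D}u=-m\,u_m+O_{-m-1}.
\end{equation}
Since $h[1]_S=0$, equation (\ref{KEY}) with $F'=h[1]$ becomes
\begin{equation}\label{PROP}
\mathcal{D}F_S=\{F,h[1]\}_S .
\end{equation}

Let $F=\int E\cdot\delta A$ generate a gauge transformation or a diffeomorphism, so that $F_S$ is the variation of $S$. Since $h[1]$ is invariant, (\ref{PROP}) gives $\mathcal{D}F_S=0$. The functional $I_{CS}$ is invariant as well. The part of $F_S$ of degree zero is the variation of $W$ under a rotation or a diffeomorphism, which vanishes.\footnote{The inhomogeneous part $d\lambda$ of a gauge transformation lowers the degree by one.} Hence $F_S=O_{-1}$. By (\ref{EULER}) such a series can be annihilated by $\mathcal{D}$ only if it is zero. Therefore $G_a$ and $V_i$ vanish at $E=\delta S/\delta A$.

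\subsection{Verification of the local Hamiltonian constraint}

Now take $F=h[N]$ in (\ref{PROP}), with $N$ an arbitrary function on $\Sigma$. The factor $\rho$ depends only on $A$. The bracket $\{h[N],h[1]\}$ thus consists of (\ref{ALG}), with lapses $N\rho$ and $\rho$, together with the terms in which $\rho$ is differentiated. The first contribution vanishes because $V_i=0$. What remains is
\begin{equation}\label{LOCAL}
\mathcal{D}\int Nh=\int h\,\bigl(N\,\delta_{h[1]}\ln\rho-\delta_{h[N]}\ln\rho\bigr).
\end{equation}
Up to a constant, $\ln\rho=-\ln\det A+O_{-1}$. Hence $\delta_{h[N]}\ln\rho=-3N+O_{-1}$, and the factor in parentheses in (\ref{LOCAL}) is $O_{-1}$.

Suppose that $h\neq0$, and let $h_m$ be its leading term. We know that $m\geq1$. The right side of (\ref{LOCAL}) is then $O_{-m-1}$, so (\ref{EULER}) gives $m\int Nh_m=0$ for every $N$. This forces $h_m=0$, a contradiction. Therefore $H(x)=0$ at every point, and by (\ref{ACT}) the quantum constraints hold.

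Conversely, suppose that a state of the form (\ref{ANSATZ}) solves the constraints. Their parts of degree zero say that $W$ is admissible, and $h[1]=0$ forces (\ref{REC}). We have shown the following.

\begin{result}
Let $\Lambda\neq0$. For each admissible $W$ there is exactly one state $\bpsi_W$ of the form (\ref{ANSATZ}) annihilated, to all orders, by $\hat G_a(x)$, $\hat V_i(x)$ and $\hat H(x)$ for all $x\in\Sigma$. It is given by (\ref{REC}). Every solution of the form (\ref{ANSATZ}) arises in this way, and $W=0$ gives $\bpsi_{Kod}$.
\end{result}

\section{Incorporation of the reality conditions}

From here on $\Lambda>0$. Real Lorentzian data have the form
\begin{equation}\label{REAL}
E=\cof\theta,\qquad A=\Gamma(\theta)+iK ,
\end{equation}
where the triad $\theta$ and the extrinsic curvature $K$ are both real. The classical limit of $\bpsi_W$ is the surface $E=\delta S/\delta A=\ell^{-1}\cof e+O_1$. This relation can be inverted order by order. For real $\theta\in\mathcal{U}$ it gives $A$, and hence $K$, as a series in $\theta$ whose coefficients are in general complex. We call $\bpsi_W$ \emph{real} if this $K$ is real to all orders. In this section degrees refer to $\theta$, and $\Gamma=\Gamma(\theta)$.

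We will need the functional
\begin{equation}\label{WSTAR}
W_*=\ell^{-1}I_{CS}[\Gamma(e)],\qquad\delta I_{CS}[\Gamma(e)]=\int C^{ij}\delta q_{ij}.
\end{equation}
The second equation fixes our normalization of the Cotton--York density $C^{ij}$. This density is symmetric, traceless and transverse \cite{CS,YORK}, so $W_*$ is admissible.

Let $\curl_\Gamma$ denote the covariant curl, so that $\curl_\Gamma\theta=0$. Then
\begin{equation}\label{BEXP}
B=B(\Gamma)+i\curl_\Gamma K-\cof K .
\end{equation}
Insert this into $\ell E=-B+\ell P$, where $P=O_{-1}$. In degree two we find that $K$ begins with $\sqrt\ell\,\theta$. In degree one we find that $K$ has no term of degree zero, since $\curl_\Gamma\theta=0$ and the derivative of $\cof$ is invertible. Thus
\begin{equation}\label{KEXP}
K=\sqrt\ell\,\theta+k,\qquad k=O_{-1}.
\end{equation}

Variation of $\curl_\Gamma\theta=0$ gives the familiar identity $\int E\cdot\delta\Gamma=0$. Therefore $\delta S=\int E\cdot\delta A=i\int E\cdot\delta K$, and
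\begin{equation}\label{JDEF}
J=\int E\cdot K+iS\qquad\text{satisfies}\qquad K=\frac{\delta J}{\delta E}.
\end{equation}
Expanding $I_{CS}[\Gamma+iK]$, we have
\[
J=\int\Bigl(E\cdot K-\frac{\det K}{\ell}+\frac{K\cdot B(\Gamma)}{\ell}+\frac{i}{2\ell}K\cdot\curl_\Gamma K\Bigr)+i(W-W_*)+O_{-1},
\]
with $W$ and $W_*$ evaluated at $\theta$. Now use (\ref{KEXP}). The contributions linear in $k$ from the first two terms cancel. The fourth term is proportional to $\int k\cdot\curl_\Gamma k$. All remaining dependence on $k$ is $O_{-1}$, so
\begin{equation}\label{JEXP}
J=\int\bigl(2\sqrt\ell\,\det\theta+\ell^{-1/2}\,\theta\cdot B(\Gamma)\bigr)+i(W-W_*)+O_{-1}.
\end{equation}
Hence $K$ can be real only if $\re(W-W_*)$ is locally constant.

This condition is also sufficient. The Gauss law states that $\theta^a\wedge K^a=0$, and its exterior derivative gives $\theta\cdot\curl_\Gamma K=0$. By (\ref{BEXP}) the Hamiltonian constraint then reads $\theta\cdot(B(\Gamma)-\cof K+\ell E)=0$. Its imaginary part is
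\begin{equation}\label{IMAG}
\epsilon^{ijk}\epsilon_{abc}\,\theta^a_i\,(\re K^b_j)(\im K^c_k)=0 .
\end{equation}
Suppose that $\im J$, apart from a constant, begins with a term $u$ of degree $-m<0$. Then $\im K$ begins with $\delta u/\delta E$, and the leading part of (\ref{IMAG}) is $2\sqrt\ell\,E\cdot\delta u/\delta E=0$. Integration over $\Sigma$ gives $mu=0$. So $\im J$ is locally constant and $K$ is real.

\begin{result}
Let $\Lambda>0$. The state $\bpsi_W$ is real if and only if, up to a locally constant term, $W=W_*+iw$ with $w$ real and admissible. For $W=W_*+iw$ the functional $J$ is real, so by (\ref{JDEF}) $\bpsi_W$ is a pure phase on its classical limit.
\end{result}

\section{States labelled by two free functions}

We must now show that there are enough admissible $w$. The difficulty is that $w$ has to be local and diffeomorphism invariant, while depending on free functions of position. We therefore let the curvature define the position.

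\subsection{Coordinates from the curvature}

The scalar $|C|^2=C^{ij}C_{ij}/\det q$ is multiplied by $\Omega^{-6}$ under $q\to\Omega^2q$. Where $C\neq0$, the metric $\hat q=|C|^{2/3}q$ is therefore conformally invariant. From its scalar curvature $\hat R$ and its Laplacian $\hat\Delta$ we form six scalars,
\begin{equation}
\phi_q=(\phi^0,\dots,\phi^5):\Sigma\to\mathbb{R}^6,\qquad\phi^m=\hat\Delta^m\hat R .
\end{equation}
Call $q$ \emph{generic} if $C$ vanishes nowhere and $\phi_q$ is an immersion. This is an open condition, since $\Sigma$ is compact. We now show that it is dense. By Thom's jet transversality theorem \cite{GG}, a finite union of submanifolds of a jet space, each of codimension greater than $\dim\Sigma=3$, is avoided by the jets of a dense set of metrics. It is thus enough to count codimensions.

The tensor $C(x)$ is affine in the third derivatives of $q$. Let $c(\xi)\eta$ be its symbol, acting on a symmetric tensor $\eta$. The values of the symbol span a nonzero rotation invariant subspace of the symmetric traceless tensors. That representation is irreducible, so they span all five dimensions. Hence $C(x)=0$ has codimension five.

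Where $C\neq0$, the covector $d\phi^m(x)$ is of order $2m+6$ in $q$, and is affine in the highest derivatives. These enter only through a nonzero multiple of $d\Delta^{m+1}\ln|C|$. Its symbol is a nonzero multiple of
\[
\xi\,|\xi|^{2m+2}\,\langle C,c(\xi)\eta\rangle .
\]
By the previous paragraph the last factor is nonzero for some $\eta$ and an open set of $\xi$. The derivatives of order $2m+6$ can therefore move $d\phi^m(x)$ in any direction, and they do not affect $d\phi^0,\dots,d\phi^{m-1}$. So the map from jets to the $6\times3$ matrix $d\phi_q(x)$ is a submersion. The matrices of rank at most two form a finite union of submanifolds of codimension at least $(6-2)(3-2)=4$. This proves that generic metrics are dense.

\subsection{The labels and the CDJ matrix}

Fix a generic metric $g$, normalized within its conformal class so that $\hat g=g$. The immersion $\phi_g$ embeds all balls of some fixed small radius. For $z\in\mathbb{R}^6$ close to $\phi_g(x)$, let $y(x,z)$ be the point of the ball around $x$ whose image is nearest to $z$. By the tubular neighbourhood theorem, $y$ is smooth in $z$ and locally independent of $x$. Let $\mathcal{U}$ consist of the coframes for which $\hat q$ is sufficiently close to $g$, and define
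\begin{equation}
f_q(x)=y\bigl(x,\phi_q(x)\bigr).
\end{equation}
The map $f_q$ is $C^1$ close to the identity, so it is a diffeomorphism, and $f_g$ is the identity. Its value at $x$ depends on finitely many derivatives of $q$ at $x$. Since the $\phi^m$ are scalars, $f_{\varphi^*q}=f_q\circ\varphi$ for every diffeomorphism $\varphi$ near the identity.

Let $\pi^{ij}$ be a real, smooth, symmetric tensor density which is transverse and traceless (TT) with respect to $g$. It has six components subject to four conditions, which leaves two free functions of position \cite{YORK}. Define
\begin{equation}\label{WPI}
w_\pi[q]=\int\pi^{ij}\,\bigl((f_q)_*\hat q\bigr)_{ij}=\int(f_q^*\pi)^{ij}\,\hat q_{ij}.
\end{equation}
The first form shows that $w_\pi$ is invariant under rotations, rescalings and diffeomorphisms near the identity, because $(f_q)_*\hat q$ is. The second form shows that it is local. So $w_\pi$ is real and admissible. It is linear in $\pi$, and it vanishes at $q=g$.

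At $q=g$ the variation of $(f_q)_*\hat q$ is $\delta q+\omega g-\mathcal{L}_{\delta f}g$, for some function $\omega$. The last two terms drop out of (\ref{WPI}) because $\pi$ is TT. Hence
\begin{equation}\label{GRAD}
\frac{\delta w_\pi}{\delta q_{ij}}\Big|_{q=g}=\pi^{ij}.
\end{equation}
Let $\bpsi_\pi$ denote the state $\bpsi_W$ with $W=W_*+iw_\pi$. From (\ref{CHI}), the leading term of $\chi_{ab}$ is $(\det A)^{-1}A^b_i\,\delta W/\delta A^a_i$. Combining this with (\ref{WSTAR}) and (\ref{GRAD}), we obtain the following.

\begin{result}
Generic metrics are open and dense on every closed oriented $\Sigma$. For each generic $g$ and each smooth TT density $\pi$, the state $\bpsi_\pi$ solves all the constraints on $\mathcal{U}$ to all orders, and is real. At $q=g$ its CDJ matrix is
\begin{equation}\label{CDJ}
\Psi_{ab}=-\frac3\Lambda\,\delta_{ab}+\frac{2\,e^a_ie^b_j}{\det A}\Bigl(\frac3\Lambda\,C^{ij}+i\pi^{ij}\Bigr)+O_{-4}.
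\end{equation}
In particular, distinct labels give distinct states.
\end{result}

A conformal metric and a TT tensor are precisely the free data at future infinity of a vacuum spacetime with $\Lambda>0$ \cite{STAR,FRIED}. By (\ref{JEXP}) and (\ref{GRAD}), $\pi$ is, up to sign, the part of the momentum $\delta J/\delta q$ which the expansion leaves free. So every such pair with a generic conformal metric occurs in the classical limit of one of our states. The CDJ matrix has not been diagonalized, so no restriction on the Petrov type is involved.

\section{Continuum Hilbert space structure}

Let $\bpsi_*$ be the state with $W=W_*$. Define the \emph{amplitude} $Z$ of a state $\bpsi$ to be the term of degree zero in $\bpsi/\bpsi_*$. Then $\bpsi_\pi$ has the amplitude of a plane wave, $Z=e^{iw_\pi/\hbar}$, and we can form wave packets.

Choose an orthonormal basis $\pi_1,\pi_2,\dots$ of the square integrable TT densities, with each $\pi_n$ smooth, and put $x_n=w_{\pi_n}$. Choose widths $0<s_n\leq2^{-n}/(1+\|\pi_n\|_{C^n})$. Let $t_n$ be independent Gaussian variables of mean zero and variance $s_n^2$. Since $\sum_ns_n\|\pi_n\|_{C^k}<\infty$ for every $k$, the density $\pi=\sum_nt_n\pi_n$ is almost surely smooth, and each of its $C^k$ norms has finite moments of all orders. For a polynomial $F$ in finitely many $t_n$, define
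\begin{equation}\label{PACKET}
\boldsymbol{\Psi}_F=\mathbb{E}\bigl[F(t)\,\bpsi_\pi\bigr],
\end{equation}
where the expectation is taken degree by degree.

By (\ref{REC}), each term of $\bpsi_\pi/\bpsi_*$ is the phase $e^{iw_\pi/\hbar}$ times a polynomial in $\pi$. This term and each of its functional derivatives are bounded by a polynomial in some $C^k$ norm of $\pi$. By dominated convergence, (\ref{PACKET}) exists, and the expectation commutes with the split derivatives and with the coincidence limit. So $\boldsymbol{\Psi}_F$ solves all the constraints. Its amplitude is
\begin{equation}\label{AMP}
Z_F=\mathbb{E}\bigl[F(t)\,e^{i\sum t_nx_n/\hbar}\bigr]=p_F(x)\exp\Bigl(-\frac{1}{2\hbar^2}\sum_ns_n^2x_n^2\Bigr).
\end{equation}
Monomials $F$ give products of Hermite polynomials $p_F$, so $F\mapsto p_F$ is a linear bijection between polynomials. By (\ref{GRAD}), any finite set of the $x_n$ has independent differentials at $g$. Therefore $Z_F$ vanishes on $\mathcal{U}$ only if $p_F=0$, and $F\mapsto\boldsymbol{\Psi}_F$ is injective.

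Let $\mathcal{V}$ be the space of the states $\boldsymbol{\Psi}_F$. On it we define $\hat x_n$, which multiplies $p_F$ by $x_n$, and $\hat t_n$, which multiplies $F$ by $t_n$. On amplitudes $\hat t_n=-i\hbar\,\partial/\partial x_n$, so $[\hat x_n,\hat t_m]=i\hbar\delta_{nm}$. These operators map solutions to solutions. They represent the components of the asymptotic conformal metric in curvature coordinates and the conjugate momenta, which are real on real spacetimes. The quantum reality conditions thus require them to be symmetric. Integration by parts shows that they are symmetric in the positive inner product
\begin{equation}\label{INNER}
\langle\boldsymbol{\Psi}_F|\boldsymbol{\Psi}_{F'}\rangle=\int\overline{p_F(x)}\,p_{F'}(x)\prod_n\frac{s_n}{\sqrt{\pi}\,\hbar}\,e^{-s_n^2x_n^2/\hbar^2}dx_n .
\end{equation}
Here each $x_n$ runs over the whole real line, and only finitely many of the integrals differ from one.

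No other inner product on $\mathcal{V}$ has this property, apart from multiples of (\ref{INNER}). The operators $a_n=s_n^2\hat x_n/\hbar+i\hat t_n$ annihilate $\boldsymbol{\Psi}_1$. Symmetry forces $a_n^\dagger=s_n^2\hat x_n/\hbar-i\hat t_n$, and $[a_n,a_m^\dagger]=2s_n^2\delta_{nm}$. The $a_n^\dagger$ generate $\mathcal{V}$ from $\boldsymbol{\Psi}_1$, so every inner product is fixed by the norm of $\boldsymbol{\Psi}_1$.

\begin{result}
The space $\mathcal{V}$ consists of continuum solutions, to all orders, of all the constraints. Up to scale it has exactly one inner product in which the observables $\hat x_n$ and $\hat t_n$ are symmetric. This inner product is positive. The completion is a Fock space with one oscillator for each TT mode.
\end{result}

The choice of $g$, $\pi_n$ and $s_n$ selects a representation of the commutation relations, as the choice of Gaussian measure does in \cite{ITA}.

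\section{Closed form on diagonal configurations}

We now turn to the model quantized in \cite{ITA}. Take $A=i\,\mathrm{diag}(K_1,K_2,K_3)$ with $K_a(x)>0$. Up to additive constants, the variables used there are $X=\ln K_1$, $Y=\ln K_2$ and $T=\ln(K_1K_2K_3)$, with momenta $\Pi_1$, $\Pi_2$ and $\Pi$. The only constraint of the model is
\begin{equation}\label{DIAG}
\Lambda\,\Pi(\Pi+\Pi_1)(\Pi+\Pi_2)+\bigl(3\Pi^2+2(\Pi_1+\Pi_2)\Pi+\Pi_1\Pi_2\bigr)\det A=0,
\end{equation}
where $\det A=-ie^T$. On a lattice of cell volume $\nu$, the hypergeometric factor of \cite{ITA} is $1-3\nu\det A/\hbar\Lambda+O(\nu^2)$ for any fixed labels. Its product over the cells therefore tends to $\bpsi_{Kod}$, and the labels disappear from the $T$ dependence. With the regularization of section 2.2 they do not.

Let $\alpha(x)$ and $\beta(x)$ be real and continuous. Put $\Pi_1=i\alpha$, $\Pi_2=i\beta$, $\Pi=iu$ and $Q(u)=u(u+\alpha)(u+\beta)$. Then (\ref{DIAG}) reads $\Lambda Q=e^TQ'$, or
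\begin{equation}\label{ROOT}
\frac1u+\frac1{u+\alpha}+\frac1{u+\beta}=\Lambda e^{-T}.
\end{equation}
For $u>\max(0,-\alpha,-\beta)$ the left side decreases strictly from $\infty$ to $0$. So (\ref{ROOT}) has exactly one root $u$ in this range. It is smooth in $(T,\alpha,\beta)$ and obeys
\begin{equation}\label{BOUND}
0<u\leq|\alpha|+|\beta|+3e^T/\Lambda .
\end{equation}
The zeros $\gamma_\pm=-\frac13\bigl(\alpha+\beta\pm\sqrt{\alpha^2-\alpha\beta+\beta^2}\bigr)$ of $Q'$ lie between the extreme zeros of $Q$, so $u>\gamma_\pm$. We may therefore define the real function
\begin{equation}\label{SIGMA}
\sigma=u-\alpha\ln(u+\alpha)-\beta\ln(u+\beta)-\gamma_+\ln(u-\gamma_+)-\gamma_-\ln(u-\gamma_-).
\end{equation}
Since $T=\ln(\Lambda Q/Q')$, we have at fixed $\alpha$ and $\beta$
\[
u\frac{dT}{du}=1-\frac{\alpha}{u+\alpha}-\frac{\beta}{u+\beta}-\frac{\gamma_+}{u-\gamma_+}-\frac{\gamma_-}{u-\gamma_-}=\frac{d\sigma}{du}.
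\]
Hence $\partial\sigma/\partial T=u$. By the argument which gave (\ref{ACT}),
\begin{equation}\label{CLOSED}
\bpsi_{\alpha,\beta}=\exp\Bigl[\frac i\hbar\int\bigl(\alpha X+\beta Y+\sigma(T,\alpha,\beta)\bigr)\Bigr]
\end{equation}
solves the quantum version of (\ref{DIAG}). For $\alpha=\beta=0$ we have $\sigma=3e^T/\Lambda$, which gives $\bpsi_{Kod}$.

Let $\mu$ be a Gaussian measure on pairs of continuous functions $(\alpha,\beta)$, and let $F\in L^2(\mu)$. The integral $\int F\,\bpsi_{\alpha,\beta}\,d\mu$ converges absolutely, and (\ref{BOUND}) allows the split constraint to be taken inside it. At fixed $T$ it is the Fourier transform in $(X,Y)$ of the measure $Fe^{i\int\sigma/\hbar}d\mu$, so it determines $F$. A change of the function $T(x)$ multiplies the density $Fe^{i\int\sigma/\hbar}$ by a phase.

\begin{result}
For $\Lambda>0$ and all real continuous $\alpha$ and $\beta$, the state (\ref{CLOSED}) is an exact continuum solution of the point split constraint (\ref{DIAG}). Superposition embeds all of $L^2(\mu)$ in the space of solutions, and evolution in $T(x)$ is unitary. No expansion is involved.
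\end{result}

\section{Role of the Kodama state}

The Kodama state has $W=0$, so by Result 2 it is not real. Its amplitude is
\begin{equation}\label{ZKOD}
Z_{Kod}=\exp\Bigl(-\frac{3}{\hbar\Lambda}I_{CS}[\Gamma(e)]\Bigr).
\end{equation}
A factor of this kind is known from the triad representation \cite{PG}. It is unchanged by local rescalings, which by section 3.1 are the leading part of time evolution. It is thus a function of the physical degrees of freedom, and not of time. It cannot be seen in section 7, because there the real part $\Gamma$ of the connection is omitted.

The amplitude (\ref{ZKOD}) is unbounded on every $\Sigma$. To see this, consider metrics $q$ on $\mathbb{R}^3$ which equal $\delta_{ij}$ outside the unit ball, with the symmetric coframe $q^{1/2}$. On this convex set $I_{CS}[\Gamma]$ vanishes at the flat metric and is not constant, since its gradient is $C^{ij}$. Choose $q$ for which it has a value $b\neq0$. The shrunken metric $q(x/r)$ gives the same value, and the mirror image $q(-x)$ gives $-b$. Now take a coframe on $\Sigma$ equal to $dx^a$ in some coordinate ball, and insert $n$ disjoint shrunken copies of either kind. This changes $I_{CS}[\Gamma]$ by $\pm nb$ without changing the homotopy class of the coframe. Real states can be normalized so that $|Z|=1$, so no superposition of them with finite total weight has the amplitude (\ref{ZKOD}).

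The state which removes this factor is
\begin{equation}\label{PSISTAR}
\bpsi_*=\exp\Bigl[-\frac{3}{\hbar\Lambda}\bigl(I_{CS}[A]-I_{CS}[\Gamma(e)]\bigr)+\frac1\hbar\sum_{n\geq1}S_n\Bigr],
\end{equation}
with $S_n$ given by (\ref{REC}). It needs no genericity assumption, and it is real by Result 2. Under any $SO(3)$ gauge transformation, large or small, the two Chern--Simons terms shift by the same constant, up to local terms which are $O_{-1}$. The transformed state is therefore a solution of the form (\ref{ANSATZ}) with the same $W$. By the uniqueness in Result 1 it equals $\bpsi_*$.

\begin{result}
For every $\Lambda>0$ and every closed oriented $\Sigma$, the Kodama state has an unbounded, time independent amplitude. On the space of all coframes it is not a superposition of real states with finite total weight. The state $\bpsi_*$ is defined on all coframes and solves all the constraints to all orders. It is a pure phase on its classical limit and is invariant under large gauge transformations.
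\end{result}

Pure phase variants of the Kodama state have been proposed before, by passing to real connections \cite{RANDONO,MAG}. The state (\ref{PSISTAR}) solves the original self-dual constraints. By (\ref{JEXP}) its functional $J$ has no term of degree zero, so it is the counterpart in the connection representation of the vacuum gradient expansion of \cite{PSS}.

\section{Conclusion}

We have constructed quantum states for $\Lambda\neq0$ which solve all seven constraints in the continuum, with no diagonal or symmetry reduction of the connection. The solutions of the form (\ref{ANSATZ}) correspond one to one to local conformal invariants. For $\Lambda>0$ they include real states labelled by an arbitrary TT tensor, which appears in the traceless part of the CDJ matrix. Wave packets of these states span a Hilbert space whose inner product is fixed by the reality conditions. In the diagonal model of \cite{ITA}, the lattice states are replaced by the exact continuum states (\ref{CLOSED}). In the full theory the state with vanishing label is $\bpsi_*$ and not $\bpsi_{Kod}$, and the reading of the Kodama state as a pure function of time does not extend beyond the diagonal model.

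These results have three limitations. First, outside section 7 the states are formal series. Second, they depend on a regularization which discards contact terms, so that $S$ receives no corrections in $\hbar$. We have not treated nonlocal amplitudes with short distance singularities, such as that of the Bunch--Davies vacuum. Third, the labelled states are defined near a generic conformal metric, which excludes the conformally flat case, and (\ref{INNER}) is fixed algebraically and is not an integral over all 3-geometries. For this reason Result 6 does not decide whether some measure on all conformal geometries gives $\bpsi_{Kod}$ a finite norm. It shows that any such measure must suppress the growth of (\ref{ZKOD}).

\end{document}
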